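\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title[The varieties for Specht modules]{The Varieties for Specht Modules
with at most $p$ Parts or an Empty Quotient Component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a partition of $p$-weight $w$ and let $E_w$ be generated by $w$
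disjoint $p$-cycles. We determine the rank variety of the restricted Specht
module $S^\mu{\downarrow_{E_w}}$ for every $\mu$ with at most $p$ parts. It is
the hypersurface $\sum_i\prod_{j\neq i}x_j^{p-1}=0$ if $\mu=((mp)^p)$, and the
whole affine space otherwise. We show that it is also the whole space, for any
number of parts, if a component of the $p$-quotient of $\mu$ is empty. For odd
$p$ this proves the VIGRE conjecture on the complexity of Specht modules for
both classes. For arbitrary $\mu$ we give a condition on rim hooks which forces
the complexity to be $w$.
\end{abstract}

\section{Introduction}

The complexity of a module in a block of a symmetric group is at most the
$p$-weight $w$ of the block. A partition is $p\times p$ if all its parts and all
their multiplicities are divisible by $p$. The conjecture of the VIGRE group in
Georgia, as stated in \cite{He}, says that $S^\mu$ has complexity $w$ if and
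only if $\mu$ is not $p\times p$. Here $p$ should be odd, because $S^{(2^2)}$
has complexity $2$ when $p=2$.

Lim \cite{L1} proved that $S^{(p^p)}$ has complexity $p-1$ for odd $p$. He found
the equation of the largest component of its rank variety up to an unknown
exponent and an unknown polynomial. He also verified the conjecture for $w<p$,
and for those partitions with empty core and at most $p$ parts which reduce to
certain partitions with one or two parts. Hemmer \cite{He} proved that the
complexity is less than $w$ for all $p\times p$ partitions, and asked whether it
is always $w-1$. The complexity is known to be $w$ for hooks \cite{L2} and, for
odd $p$, for Specht modules with abelian vertices \cite{L3}.

In this paper we settle all partitions with at most $p$ parts. This determines
the whole rank variety of $S^{(p^p)}$ and answers Hemmer's question for
$((mp)^p)$. We also prove the conjecture whenever the $p$-quotient has an empty
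component. For odd $p$ this class contains the hooks, the partitions of weight
less than $p$ and all the partitions in \cite[Theorem 3.3]{L1}. We do not prove
the conjecture in full. For the remaining partitions we show that a
counterexample must satisfy an exact equidistribution condition on its rim hooks.

Section \ref{notations} fixes notation and Section \ref{main} states the results.
In Section \ref{complex} we bound the complexity from below by means of a complex
for the general linear group. The three main theorems are proved in Sections
\ref{empty}, \ref{p parts} and \ref{general}.

\section{Background and Notation}\label{notations}

The field $k$ is algebraically closed of characteristic $p>0$. We allow $p=2$
unless stated otherwise. Our general references are \cite{Be}, \cite{Ja},
\cite{JK} and \cite{Jan}.

Let $g_i=((i-1)p+1,\ldots,ip)$ and $E_w=\langle g_1,\ldots,g_w\rangle$. The rank
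variety $V^\sharp_{E_w}(M)$ consists of $0$ and those $\alpha\in k^w$ for which
$y=\sum\alpha_i(g_i-1)$ does not act freely on $M$, that is, has a Jordan block
of size less than $p$. Freeness depends only on $y$ modulo the square of the
radical, and the dimension of the variety is the complexity of
$M{\downarrow_{E_w}}$ \cite{Ca}. We call $M$ generically free if its variety is
not $k^w$. If two terms of a short exact sequence are generically free, so is the
third. A module induced from $Q\leq E_w$ has its variety in the subspace
$k\otimes Q$. A module in a block of weight $w'$ is relatively
$\sym_{pw'}$-projective, so it is generically free on $E_w$ if $w'<w$.

The node $(a,b)$ has content $b-a$, and is an $i$-node if $b-a\equiv i\pmod p$.
The abacus of $\mu$ has beads at the integers $\mu_j-j$ $(j\geq1)$ and gaps at
the other integers. Its runners are the residue classes modulo $p$. A runner
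gives an empty component of the $p$-quotient exactly when all its beads are
smaller than all its gaps. Adding an $i$-node to a partition with $a$ addable and
$b$ removable $i$-nodes changes the weight by $a-b-1$.

Let $\mathcal T(\mu)$ be the set of ways of reaching the $p$-core
$\widetilde\mu$ from $\mu$ by successively removing rim $p$-hooks. For
$T\in\mathcal T(\mu)$, let $\ell(T)$ be the sum of the leg lengths of the hooks
removed. Its parity does not depend on $T$ \cite[\S2.7]{JK}.

Let $W$ have basis $e_1,\ldots,e_N$ and put
$W_j=\langle e_1,\ldots,e_j\rangle$. Let $G=\GL(W)$ and let $U$ be its upper
unitriangular subgroup. We write $\Delta(\lambda)$, $\nabla(\lambda)$ and
$L(\lambda)$ for the Weyl, induced and simple modules of highest weight
$\lambda=\sum\lambda_j\epsilon_j$. A Weyl (respectively good) filtration has
factors $\Delta(\lambda)$ (respectively $\nabla(\lambda)$). The \emph{residues}
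of $\lambda$ are the multiset of classes $\lambda_j-j \bmod p$, $1\leq j\leq N$.
We call a finite-dimensional module \emph{twisted} if all its composition factors
are Frobenius twists $L(\sigma)^{(1)}$.

\begin{prop}[see {\cite[Part II]{Jan}}]\label{facts}\
\begin{enumerate}
\item[(i)] Tensor products preserve both kinds of filtration. If $Y$ has a Weyl
filtration and $Z$ a good filtration, then $\Ext^{>0}_G(Y,Z)=0$. The Weyl factors
of $\Delta(\lambda)\otimes\Lambda^rW$ and $\Delta(\lambda)\otimes\Lambda^rW^*$
are given by the dominant weights $\lambda\pm\sum_{j\in I}\epsilon_j$ with
$|I|=r$, once each.
\item[(ii)] $\Hom_G(\Delta(\lambda),Z)$ is the space of $U$-fixed vectors of
weight $\lambda$ in $Z$. Hence $\Hom_G(\Delta(\mu),W^{\otimes|\mu|})\cong S^\mu$,
by \cite[17.18]{Ja}.
\item[(iii)] Weights with different residues lie in different blocks. If
$\lambda$ is $p$-restricted and $F$ is twisted, then all composition factors of
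$L(\lambda)\otimes F$ have the residues of $\lambda$, by Steinberg's theorem.
\item[(iv)] Let $Y$ have a Weyl filtration. Let $C$ be a possibly unbounded
complex of modules with good filtrations, in which finitely many weights occur.
There is a convergent spectral sequence
$\Ext^a_G(Y,H^bC)\Rightarrow H^{a+b}\Hom_G(Y,C)$.
\end{enumerate}
\end{prop}

For (iv), tensor with a power of the determinant and take a finite projective
resolution of $Y$ over the Schur algebras.

A $p$-core $\widetilde\mu$ is $p$-restricted, and no other partition of its size
has the same residues. So
$L(\widetilde\mu)=\Delta(\widetilde\mu)=\nabla(\widetilde\mu)$ is a direct
summand of $W^{\otimes|\widetilde\mu|}$. For $\mu$ with at most $N$ parts we put
\[Y_\mu=\Delta(\mu)\otimes L(\widetilde\mu)^*.\]
This module has a Weyl filtration.

\section{Main Results}\label{main}

Throughout, $\mu$ is a partition of $p$-weight $w\geq1$. Let
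\[f_w=\sum_{i=1}^w(x_1\cdots\widehat{x_i}\cdots x_w)^{p-1}.\]
This polynomial also defines the rank variety of the simple module
$D^{(wp-p+1,1^{p-1})}$ for odd $p$ and $w\geq 2$; see \cite{LW,Wa}.

\begin{thm}\label{thm p parts}
Suppose that $\mu$ has at most $p$ parts.
\begin{enumerate}
\item[(i)] If $\mu$ is not of the form $((mp)^p)$, then
$V^\sharp_{E_w}(S^\mu)=k^w$ and $S^\mu$ has complexity $w$.
\item[(ii)] If $\mu=((mp)^p)$, then $V^\sharp_{E_w}(S^\mu)$ is the irreducible
hypersurface $V(f_w)$. For odd $p$, the complexity of $S^\mu$ is $w-1$.
\end{enumerate}
\end{thm}

Thus $\widetilde f=0$ and $n=1$ in \cite[Theorem 3.1(ii)]{L1}, and the variety
there has no smaller components. Conjugate partitions have the same variety, so
the theorem also covers the partitions with $\mu_1\leq p$.

\begin{thm}\label{thm empty}
If some component of the $p$-quotient of $\mu$ is empty, then
$V^\sharp_{E_w}(S^\mu)=k^w$ and $S^\mu$ has complexity $w$. This applies in
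particular if $\mu$ has empty $p$-core and its diagram does not contain $(p^p)$.
\end{thm}

\begin{thm}\label{thm general}
Let $p$ be odd. If the numbers $\ell(T)$, $T\in\mathcal T(\mu)$, do not lie
equally often in each residue class modulo $p$, then $S^\mu$ has complexity $w$.
\end{thm}

\section{A Lower Bound for the Dimension of the Variety}\label{complex}

Let $\Omega=\Omega(W)$ be the de Rham complex in polynomial degree $p$. Its terms
are $\Omega^l=S^{p-l}W\otimes\Lambda^lW$ and its differential is $d$. The Koszul
differential $\partial:\Omega^l\to\Omega^{l-1}$ is contraction with the Euler
vector field. It is exact and anticommutes with $d$. By Cartier's theorem,
$H^0\Omega\cong H^1\Omega\cong W^{(1)}$ and there is no other cohomology. The use
of these two differentials to study Frobenius twists comes from \cite{FLS,FS}.

We splice them into a complex $K=K(W)$:
\[\cdots\xrightarrow{d}\Omega^{p-1}\xrightarrow{\partial d}\Omega^{p-1}
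\xrightarrow{\partial}\cdots\xrightarrow{\partial}\Omega^1
\xrightarrow{d\partial}\Omega^1\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{p-1}
\xrightarrow{d}\Omega^p\to0.\]
Here $K^l=K^{1-l}=\Omega^l$ for $1\leq l<p$ and $K^p=\Omega^p$, and the complex
continues to the left with period $2p-2$. Let $z:K\to K$ be the injective chain
map of degree $2-2p$ which is $\partial$ on $K^p$ and the identity on the other
terms. Let $\pi:K\to\Omega$ be the identity in positive degrees, $\partial$ in
degree $0$, and zero in negative degrees.

Since $\partial$ is exact, $\pi$ induces a quasi-isomorphism $K/zK\to\Omega$. By
downward induction on $b$, every $H^bK$ is therefore twisted. The subcomplex
$K'=K^{\geq2-p}$ satisfies
\begin{equation}\label{K'}
K'+zK=K,\qquad K'\cap zK=zK^p\cong\Lambda^pW.
\end{equation}
If $\dim W<p$, it follows that $K=K'\otimes k[z]$. In that case $\pi|_{K'}$
extends to a $k[z]$-linear quasi-isomorphism
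\begin{equation}\label{split}
\widetilde\pi:K(W)\to\Omega(W)[z]\qquad(\dim W<p),
\end{equation}
which is natural in $W$.

For a finite-dimensional module $Y$ with a Weyl filtration, define
\[\HH_{r,s}(Y)=H^*\Hom_G(Y,K^{\otimes r}\otimes\Omega^{\otimes s}).\]
This is a finitely generated graded module over $k[z_1,\ldots,z_r]$, where $z_i$
acts on the $i$th factor. We suppress degree shifts. By Proposition
\ref{facts}(iv),
\begin{equation}\label{vanish}
\HH_{r,s}(Y)=0\quad\text{if $\Ext^*_G(Y,F)=0$ for all twisted $F$.}
\end{equation}

\begin{lem}\label{les}
There is a long exact sequence of $k[z_1,\ldots,z_r]$-modules
\[\cdots\to\HH_{r+1,s}(Y)\xrightarrow{z_{r+1}}\HH_{r+1,s}(Y)\xrightarrow{\pi}
\HH_{r,s+1}(Y)\xrightarrow{\delta}\HH_{r+1,s}(Y)\to\cdots\]
in which $\delta$ factors through $\HH_{r,s}(Y\otimes\Lambda^pW^*)$.
\end{lem}
\begin{proof}
By \eqref{K'}, the sequence $0\to zK^p\to K'\to K/zK\to0$ is exact and maps to
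$0\to zK\to K\to K/zK\to0$. All terms have good filtrations, as a quotient of two
such modules has one. Tensor with $K^{\otimes r}\otimes\Omega^{\otimes s}$, apply
$\Hom_G(Y,-)$ and compare the connecting maps.
\end{proof}

\begin{prop}\label{bridge}
If $\mu$ has at most $N$ parts, then $\dim V^\sharp_{E_w}(S^\mu)$ is at least the
Krull dimension of $\HH_{w,0}(Y_\mu)[z_1^{-1},\ldots,z_w^{-1}]$. In particular,
$V^\sharp_{E_w}(S^\mu)=k^w$ if $\HH_{w,0}(Y_\mu)$ is not a torsion module.
\end{prop}
\begin{proof}
The complex $K[z^{-1}]$ is periodic in both directions. Its terms are the
$\Omega^l$ with $0<l<p$, which are functorial direct summands of $W^{\otimes p}$.
Hence $K[z^{-1}]=W^{\otimes p}\otimes_{k\sym_p}P$, where $P$ is the
$(1^p)$-weight space of $K(k^p)[z^{-1}]$, a complex of projective
$k\sym_p$-modules.

Twisted modules do not have the weight $(1^p)$, so $P$ is exact. The image of
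$d\partial:P^0\to P^1$ is the trivial module. Thus $P^{\geq1}$ is an injective
resolution of $k$. The map $\xi=z^{-1}$ preserves it, and
$P=P^{\geq1}[\xi^{-1}]$.

Let $M=\Hom_G(\Delta(\mu),W^{\otimes pw}\otimes L(\widetilde\mu))$, a direct
summand of $S^\mu{\downarrow_{\sym_{pw}}}$. Invariants and coinvariants agree on
projective modules, so we obtain
\[\HH_{w,0}(Y_\mu)[z_1^{-1},\ldots,z_w^{-1}]\cong
H^*((\sym_p)^w,M)[\xi_1^{-1},\ldots,\xi_w^{-1}].\]
The Krull dimension of the finitely generated graded
$k[\xi_1,\ldots,\xi_w]$-module $H^*((\sym_p)^w,M)$ is its rate of growth. This is
at most the complexity of $M$ over the Sylow subgroup $E_w$.
\end{proof}

\section{The Variety for $S^\mu$ where a Quotient Component is Empty}\label{empty}

\subsection{A missing residue}

\begin{prop}\label{missing}
Suppose that $\mu$ has at most $N$ parts and that some class modulo $p$ contains
none of the $\mu_j-j$ with $1\leq j\leq N$. Then $V^\sharp_{E_w}(S^\mu)=k^w$.
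\end{prop}
\begin{proof}
The Euler characteristic of $\Ext^*_G(Y_\mu,(W^{(1)})^{\otimes w})$ is the
coefficient of the Schur function $s_\mu$ in $s_{\widetilde\mu}(\sum x_j^p)^w$.
By the Murnaghan--Nakayama rule this is $\pm|\mathcal T(\mu)|\neq0$. Let $a$ be
the least degree in which this Ext group is non-zero. Each
$H^b(\Omega^{\otimes w})$ is a sum of copies of $(W^{(1)})^{\otimes w}$. So the
term $(a,0)$ survives in the spectral sequence, and $\HH_{0,w}(Y_\mu)\neq0$.

Let $|I|=p$. If $\mu-\sum_{j\in I}\epsilon_j$ had the residues of $\mu$, then the
multiset $\{\mu_j-j\bmod p:j\in I\}$ would be invariant under subtracting $1$. It
would then contain every class, contrary to the hypothesis. Since $\mu$ and
$\widetilde\mu$ have the same residues, Proposition \ref{facts} gives
\[\Ext^*_G(\Delta(\mu)\otimes\Lambda^pW^*,L(\widetilde\mu)\otimes F)=0\]
for all twisted $F$. By \eqref{vanish}, all the maps $\delta$ for $Y_\mu$ in
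Lemma \ref{les} vanish. So $z_w,\ldots,z_1$ is a regular sequence on
$\HH_{w,0}(Y_\mu)$ with non-zero quotient $\HH_{0,w}(Y_\mu)$. Hence
$\HH_{w,0}(Y_\mu)$ is free and non-zero, and Proposition \ref{bridge} applies.
\end{proof}

\subsection{Exchanging two runners}

Let $s_i\mu$ be obtained from $\mu$ by adding all addable $i$-nodes and removing
all removable $i$-nodes. On the abacus this exchanges the positions $x-1$ and $x$
for all $x\equiv i$, so it preserves the weight. The next proof uses the functors
of \cite[\S7.5]{CR}. Their decomposition into two parts is modelled on Losev's
categorical splitting \cite{Lo}.

\begin{lem}\label{slide}
Suppose that every addable $i$-node of $\mu$ lies above every removable $i$-node.
If $S^\mu$ is generically free on $E_w$, then so is $S^{s_i\mu}$.
\end{lem}
\begin{proof}
Take $N$ large with $-N\not\equiv i$. We distinguish two cases.
\begin{enumerate}
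\item[(a)] If $\mu$ has at least as many addable as removable $i$-nodes, let $A$
be the set of rows of the addable ones and $B$ that of the removable ones. Put
$W'=W$ and $\epsilon'_j=\epsilon_j$.
\item[(b)] Otherwise let $A$ be the set of rows of the removable ones and $B$
that of the addable ones. Put $W'=W^*$ and $\epsilon'_j=-\epsilon_j$.
\end{enumerate}
In both cases $|B|\leq|A|$, and $\epsilon'_a-\epsilon'_b$ is a positive root for
$a\in A$ and $b\in B$. For $I\subseteq J=A\cup B$ let
\[\lambda_I=\mu-\sum_{j\in B}\epsilon'_j+\sum_{j\in I}\epsilon'_j,\qquad
\Delta_I=\Delta(\lambda_I).\]
Then $\lambda_B=\mu$ and $\lambda_A=s_i\mu$. The $p$-weight of $\lambda_I$ is a
constant plus $|I|(|J|-|I|)$. It is therefore less than $w$ when
$I\subsetneq B$.

The operator $X=\sum E_{cd}\otimes E_{dc}$, formed from the matrix units of
$\mathfrak{gl}_N$, acts on $Y\otimes W'$ naturally in $Y$. On the factor
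$\Delta(\lambda+\epsilon'_j)$ of $\Delta(\lambda)\otimes W'$ it acts as
$\lambda_j+1-j$ in case (a), and as $j-\lambda_j-N$ in case (b). Let $FY$ be its
generalized eigenspace for the eigenvalue $i$ in case (a), and for $-i-N$ in case
(b). Then $F$ is exact, and $F\Delta_I$ has Weyl factors $\Delta_{I\cup\{j\}}$
for $j\in J\setminus I$.

Call $|I\cap A|$ the level of $I$. If $I$ has greater level than $I'$ and
$|I|=|I'|$, then $\lambda_I\not\leq\lambda_{I'}$, so
$\Ext^*_G(\Delta_I,\Delta_{I'})=0$. A module filtered by $\Delta_I$'s of a given
size therefore has a filtration by level, with the higher levels as submodules.
This filtration is functorial and exact. If $Y$ has a single level $s$, we obtain
\begin{equation}\label{FAB}
0\to F_AY\to FY\to F_BY\to0,
\end{equation}
where $F_AY$ has level $s+1$ and $F_BY$ has level $s$.

We claim that $F_BF_AY\cong F_AF_BY$. The part $Z$ of level $s+1$ in $F^2Y$ lies
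in an exact sequence
\[0\to F_BF_AY\to Z\to F_AF_BY\to0.\]
This sequence is preserved by $X_1=X_Y\otimes1$ and $X_2=X_{Y\otimes W'}$. The
interchange $\tau$ of the two factors $W'$ satisfies $X_2=\tau X_1\tau+\tau$. It
commutes with $X_1+X_2$ and $X_1X_2$, so it acts on $F^2Y$ and on $Z$. It thus
induces a natural map $\phi:F_BF_AY\to F_AF_BY$.

By exactness it is enough to show that $\phi$ is bijective for $Y=\Delta_I$. Both
sides then have the factors $\Delta_{I\cup\{a,b\}}$ for $a\in A\setminus I$ and
$b\in B\setminus I$, once each. If $\phi$ is not surjective, then
$\Hom_G(\phi,\nabla)=0$ for some $\nabla=\nabla(\lambda_{I\cup\{a,b\}})$. The
line $\Hom_G(F_AF_BY,\nabla)$ in $\Hom_G(Z,\nabla)$ is then stable under $\tau$.
On it $X_1$ and $X_2$ act by the same scalar and $\tau$ acts by $\pm1$. This
contradicts $X_2=\tau X_1\tau+\tau$, and the claim follows.

For a polynomial module $Y$ of degree $n$ with a Weyl filtration, put
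$\mathcal S(Y)=\Hom_G(Y,W^{\otimes n})$. This is the dual of the $(1^n)$-weight
space of $Y$. Call $Y$ small if $n<pw$ or $\mathcal S(Y)$ is generically free on
$E_w$. The module $\mathcal S(FY)$ is a summand of the induction or the
restriction of $\mathcal S(Y)$. By Mackey's formula, $F$ preserves smallness.

Let $Y_{s,t}=F_A^sF_B^t\Delta_\varnothing$. Every $Y_{0,t}$ is small, because it
is filtered by modules $\Delta_I$ with $I\subseteq B$. By \eqref{FAB} and the
claim there are exact sequences
\[0\to Y_{s+1,t}\to FY_{s,t}\to Y_{s,t+1}\to0.\]
By induction on $s$, every $Y_{s,t}$ is small. Finally, $Y_{|A|,0}$ is a non-zero
direct sum of copies of $\Delta(s_i\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm empty}}

\begin{proof}[Proof of Theorem \ref{thm empty}]
Suppose that the beads on runner $i$ occupy exactly its positions less than $x$.
Then the removable $i$-nodes have content less than $x$, and the addable ones
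have content at least $x$. So Lemma \ref{slide} applies. In $s_i\mu$ our runner
has become runner $i-1$, and we may repeat the argument.

After $p-1$ steps our runner has been translated by $1-p$, and every other runner
by $1$. After sufficiently many steps we reach a partition $\lambda$ of weight
$w$ in which each bead of our runner is smaller than every gap of the abacus.
None of these beads is of the form $\lambda_j-j$ with $\lambda_j>0$. By
Proposition \ref{missing}, with $N$ the number of parts of $\lambda$, the module
$S^\lambda$ is not generically free on $E_w$. Hence neither is $S^\mu$.

If $\mu$ does not contain $(p^p)$, then fewer than $p$ beads are non-negative, so
some runner has no such bead. If also $\widetilde\mu=\varnothing$, each runner
has as many negative gaps as non-negative beads. So that runner gives an empty
component.
\end{proof}

\section{The Variety for $S^\mu$ where $\mu$ has at most $p$ Parts}\label{p parts}

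In this section $N=p$, and $D=\Lambda^pW$ is the determinant.

\subsection{Some reductions}

\begin{lem}\label{det}
Let $m,r,s\geq0$.
\begin{enumerate}
\item[(i)] $\HH_{r,s}(\Omega^l\otimes D^{pm})=0$ for $0<l<p$.
\item[(ii)] $\HH_{r+1,s}(D^{pm})\cong\HH_{r,s}(D^{pm-1})$ as
$k[z_1,\ldots,z_r]$-modules. In particular, $\HH_{r+1,s}(D^{pm})$ is a torsion
$k[z_1,\ldots,z_{r+1}]$-module.
\end{enumerate}
\end{lem}
\begin{proof}
The class $0$ is not a residue of $W^*=L(-\epsilon_p)$. It is a residue of every
partition of $p-1$, and these partitions are $p$-restricted. For $0<l<p$, the
module $\Omega^l$ is a summand of $W\otimes W^{\otimes(p-1)}$. Moving the factor
$W$ to the other side and using Proposition \ref{facts}(iii), we get
\[\Ext^*_G(\Omega^l,F)=0=\Ext^*_G(k,\Omega^l\otimes F)\]
for all twisted $F$. Since $D^{pm}$ is twisted, the first equality gives (i).

By the second equality,
$\Hom_G(D^{pm},K^{\otimes r}\otimes\Omega^l\otimes\Omega^{\otimes s})$ is
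acyclic. As our complexes are bounded above, this remains true with $K/K^p$ in
place of $\Omega^l$. So we may replace the last factor $K$ by its subcomplex
$K^p=D$, which gives (ii).
\end{proof}

The next lemma is a version of Lim's reduction $\mu\mapsto\Phi(\mu)$
\cite[\S5.2]{L1}.

\begin{lem}\label{reduce}
Let $\mu$ have at most $p$ parts and empty $p$-core. There is a partition $\nu$
with $p\nu\unrhd\mu$ and $\HH_{w,0}(\Delta(\mu))\cong\HH_{w,0}(\Delta(p\nu))$.
\end{lem}
\begin{proof}
The $p$ residues of $\mu$ are distinct. If they occur in the order
$p-1,\ldots,0$, then $p$ divides every part. Otherwise there are $a<b$ and
$c\not\equiv0$ with $\mu_a-a\equiv c-1$ and $\mu_b-b\equiv c$. Then
$\eta=\mu-\epsilon_b$ and $\mu^+=\eta+\epsilon_a$ are partitions.

The class $0$ is a residue of $\eta$ but not of $W^*$. So
$\HH_{w,0}(\Delta(\eta)\otimes W)=0$ by \eqref{vanish}. The summand of
$\Delta(\eta)\otimes W$ with the residues of $\mu$ has exactly the Weyl factors
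$\Delta(\mu)$ and $\Delta(\mu^+)$. Hence these have isomorphic $\HH_{w,0}$. Since
$\mu^+\rhd\mu$, the lemma follows by induction.
\end{proof}

\subsection{A class which is not torsion}

For $1\leq i\leq p$, the coordinate function $e_i^*:W\to k$ gives chain maps
\[\Omega(W)\to\Omega^0(k)=k,\qquad
K(W)\to K(k)\xrightarrow{\widetilde\pi}\Omega(k)[z]\to k[z].\]
We denote both by $\ev_i$. Setting $z=0$ in the second gives the first composed
with $\pi$. For a word $\mathbf i$ of length $r+s$, their tensor product is a
$k[z_1,\ldots,z_r]$-linear chain map
\[\ev_{\mathbf i}:K^{\otimes r}\otimes\Omega^{\otimes s}\to k[z_1,\ldots,z_r].\]
By Proposition \ref{facts}(ii), we represent elements of
$\HH_{r,s}(\Delta(\lambda))$ by $U$-fixed cocycles of weight $\lambda$.

Let $R(W)=\Omega^{\geq1}(W)[1]$, with $\Omega^1$ in degree $0$. The dual of the
Koszul complex shows that
\begin{equation}\label{R}
0\to\Delta(p\epsilon_1)\to\Omega^1\xrightarrow{d}\cdots\xrightarrow{d}\Omega^p\to0
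\end{equation}
is exact, where $\Delta(p\epsilon_1)$ is generated by $e_1^{p-1}de_1$. Note that
$\partial:R(W)\to\Omega(W)$ is a chain map. These statements hold in every
dimension.

\begin{lem}\label{base}
Let $m\geq0$, $n=pm+1$ and $Y=\Delta(p\epsilon_1)\otimes D^{pm}$. There are a
homogeneous $\gamma\in\HH_{n,0}(Y)$ and a word $\mathbf i$ with
$\ev_{\mathbf i}(\gamma)\neq0$.
\end{lem}
\begin{proof}
We find homogeneous classes $\gamma_r\in\HH_{r,n-r}(Y)$ with
$\ev_{\mathbf i}(\gamma_r)\neq0$ for $1\leq r\leq n$. For $r=1$ take the cocycle
\[e_1^{p-1}de_1\otimes\Big(\sum_{\sigma\in\sym_p}\operatorname{sgn}(\sigma)\,
e_{\sigma(1)}^p\otimes\cdots\otimes e_{\sigma(p)}^p\Big)^{\otimes m}
\in K^0\otimes(\Omega^0)^{\otimes pm}\]
and the word $\mathbf i=1(12\ldots p)^m$.

By \eqref{R} and Lemma \ref{det}(i), there are isomorphisms
$\HH_{r,s}(Y)\cong\HH_{r,s}(D^{pm+1})$ which commute with the maps $\pi$. By
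Lemma \ref{les}, the cokernel of $\pi:\HH_{r+1,s}(Y)\to\HH_{r,s+1}(Y)$ is
therefore a subquotient of $\HH_{r,s}(D^{pm})$. For $r\geq1$ this is a torsion
module, by Lemma \ref{det}(ii).

So $f\gamma_r=\pi(\gamma_{r+1})$ for some $\gamma_{r+1}$ and some non-zero
homogeneous $f\in k[z_1,\ldots,z_r]$. At $z_{r+1}=0$ the polynomial
$\ev_{\mathbf i}(\gamma_{r+1})$ becomes $f\ev_{\mathbf i}(\gamma_r)\neq0$.
\end{proof}

\begin{prop}\label{nontorsion}
Let $\mu$ have at most $p$ parts and empty $p$-core, and suppose that it is not
of the form $((mp)^p)$. Then $\HH_{w,0}(\Delta(\mu))$ is not a torsion module.
\end{prop}
\begin{proof}
The partition $((mp)^p)$ dominates no other partition with at most $p$ parts. By
Lemma \ref{reduce} we may therefore assume that $\mu=p\nu$ with
$\nu_1=\cdots=\nu_j>\nu_{j+1}$ for some $j<p$. Write
\[\nu=(m^p)+(1^j)+\rho,\qquad m=\nu_p.\]
Then $\rho$ is a partition with fewer than $p$ parts and $\rho_1=\cdots=\rho_j$.
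We construct a cocycle from three pieces and detect it in the cohomology of
$\mathfrak{gl}_j$.

\smallskip
\underline{Step 1: the cocycle.} Take $n$, $\gamma$ and $\mathbf i$ from Lemma
\ref{base}. The terms of \eqref{R} have Weyl filtrations, so the sequence stays
exact under $\Hom_G(-,Z)$ when $Z$ has a good filtration. Hence $\gamma$ is
represented by the restriction to $Y$ of a $G$-equivariant chain map of even
degree
\[\Gamma:R(W)\otimes D^{pm}\to K^{\otimes n}.\]

Next write $x_{lc}$ for $e_c$ in the $l$th factor of $\Omega(W_j)^{\otimes j}$,
and let
\[\omega=\det(x_{lc})^{p-j}\bigwedge_{1\leq l,c\leq j}dx_{lc}
\in\Omega^j(W_j)^{\otimes j}.\]
Since $\Omega^{j+1}(W_j)=0$, this is a cocycle of
$R(W_j)\otimes K(W_j)^{\otimes(j-1)}$, with each factor in its top degree. It is
$U$-fixed of weight $(p^j)$.

Finally take a non-zero $U$-fixed vector of weight $\rho$ in
$W_{p-1}^{\otimes|\rho|}$ with coefficients in $\mathbb F_p$, and replace each
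$e_i$ by $e_i^p$. This gives a cocycle in $\Omega(W_{p-1})^{\otimes|\rho|}$. Apply
\eqref{split} and Proposition \ref{facts}(iv) for $\GL(W_{p-1})$. The class lifts
to a $U$-fixed cocycle $\gamma'\in K(W_{p-1})^{\otimes|\rho|}$ of degree $0$ and
weight $p\rho$. For some word $\mathbf i'$, the polynomial
$\ev_{\mathbf i'}(\gamma')$ is a non-zero constant.

Suppressing a basis vector of $D^{pm}$, put
\[c=(\Gamma\otimes1)(\omega)\otimes\gamma'\in K^{\otimes w}.\]
This is a $U$-fixed cocycle of weight $p\nu$.

\smallskip
\underline{Step 2: maps to a free module.} Let $H=\GL(W_j)\leq G$, fixing
$e_{j+1},\ldots,e_p$. Let $\Omega_H$ be the de Rham complex of the variety $H$.
Under right translation it is a complex of injective $H$-modules. Its invariants
form the Chevalley--Eilenberg complex of $\mathfrak{gl}_j$.

For $b\in W_j^*$, the map sending $v\in W_j$ to the function $h\mapsto b(hv)$
induces an $H$-equivariant chain map $\overline\psi_b:\Omega(W_j)\to\Omega_H$.
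Composing with the coordinate projection $K(W)\to K(W_j)$ and with \eqref{split}
gives
\[\psi_b:K(W)\to\Omega_H[z].\]
Put $\psi_i=\psi_{e_i^*}$ for $i\leq j$, and $\psi_i=\ev_i$ for $i>j$. Each
$\psi_i$ is $H$-equivariant, and evaluating its $0$-form part at $1\in H$ gives
$\ev_i$. By multiplying forms we define $\psi_{\mathbf i}$ for words. For
$b_2,\ldots,b_j\in W_j^*$ we get in the same way a chain map
\[\Psi=\psi_{\mathbf i}\,\psi_{b_2}\cdots\psi_{b_j}\,\psi_{\mathbf i'}:
K^{\otimes w}\to\Omega_H[z_1,\ldots,z_w].\]

The group $H$ acts on any $U$-fixed vector of weight $p\nu$ by the character
$\det^{p\nu_1}$, and this function is closed. So $\det^{-p\nu_1}\Psi$ induces a
$k[z_1,\ldots,z_w]$-linear map
\[\HH_{w,0}(\Delta(p\nu))\to H^*(\mathfrak{gl}_j,k)[z_1,\ldots,z_w].\]
The target is free. It remains to choose $b_2,\ldots,b_j$ so that $c$ has
non-zero image.

\smallskip
\underline{Step 3: the image of $c$.} Choose a monomial $z^{\mathbf a}$ in
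$z_1,\ldots,z_n$ which occurs in $\ev_{\mathbf i}(\gamma)$. Its coefficient in
$\psi_{\mathbf i}\Gamma$ is an $H$-equivariant chain map of degree $0$,
\[\varphi:R(W_j)\otimes D^{pm}\to\Omega_H.\]
The function $\varphi(e_1^{p-1}de_1)$ is non-zero at $1$. It is closed, so it is
a $p$th power. Its $p$th root is $(U\cap H)$-fixed of weight
$\epsilon_1+(m^j)$. The root therefore equals $\det(h)^m\,b_1(he_1)$ for some
$0\neq b_1\in W_j^*$.

So $\varphi$ and $\det^{pm}\overline\psi_{b_1}\partial$ agree on the degree $0$
cohomology of $R(W_j)\otimes D^{pm}$. This complex has no other cohomology, and
$\Omega_H$ consists of injective modules. Hence the two maps are
$H$-equivariantly homotopic.

Extend $b_1$ to a basis $b_1,\ldots,b_j$ of $W_j^*$. Then $x_{lc}=b_l(he_c)$ are
matrix coordinates on $H$, and $\omega$ becomes $\det(x)^p\,\mathrm{vol}$ for an
invariant volume form $\mathrm{vol}$. The map $\partial$ on the first factor
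becomes contraction $\iota$ with the invariant vector field
$\sum_cx_{1c}\,\partial/\partial x_{1c}$. The constant term of
$\psi_{\mathbf i'}(\gamma')$ is a semi-invariant function which is non-zero at
$1$, so it is a non-zero multiple of $\det^{p\rho_1}$.

It follows that the coefficient of $z^{\mathbf a}$ in the image of $c$ is a
non-zero multiple of the class of $\iota(\mathrm{vol})$. The invariant form
$\vartheta=d(\det x)/\det x$ is closed and $\iota(\vartheta)=1$, so
\[\vartheta\wedge\iota(\mathrm{vol})=\mathrm{vol}.\]
As $\mathfrak{gl}_j$ is unimodular, the class of $\mathrm{vol}$ in
$H^*(\mathfrak{gl}_j,k)$ is non-zero. Hence so is that of $\iota(\mathrm{vol})$.
\end{proof}

\subsection{An identity in the group algebra}

Let $n=pw$, let $X_b=\sum_{a<b}(a,b)$ be the Jucys--Murphy elements, and put
$X=X_n$. Suppose that $\theta$ lies in the group algebra of $\sym_n$ and
centralizes $\sym_{n-1}$. We write $\theta_a$ for its conjugate by any
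permutation sending $n$ to $a$, and put $\Tr\theta=\sum_{a=1}^n\theta_a$.

\begin{lem}\label{theta}
There is an element $\theta\in k\sym_n$ centralizing $\sym_{n-1}$ such that
\begin{enumerate}
\item[(i)] $\Tr\theta=0$,
\item[(ii)] $\theta$ acts as $1-X^{p-1}$ on every Specht module with empty
$p$-core,
\item[(iii)] every permutation occurring in $\theta$ moves fewer than $2p$ points.
\end{enumerate}
\end{lem}
\begin{proof}
In $\mathbb Z\sym_n((u^{-1}))$ we have
\[h(u):=u-\Tr\frac1{u-X}=u\prod_{b=1}^n\frac{(u-X_b-1)(u-X_b+1)}{(u-X_b)^2}.\]
Indeed, both sides are central. On the ordinary irreducible module labelled by
$\lambda$, the equality is Kerov's form of the hook formula \cite{Ke}:
\[u-n\sum_{A\text{ removable}}\frac{\dim S^{\lambda\setminus A}}{\dim S^\lambda}
\frac1{u-c(A)}=u\prod_{A\in[\lambda]}\big(1-(u-c(A))^{-2}\big),\]
where $c(A)$ is the content of $A$.

Now reduce modulo $p$. The product formula gives
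$\prod_{a=0}^{p-1}h(u+a)=\prod_{a=0}^{p-1}(u+a)$. Define
\[\Theta(u)=\sum_{a=0}^{p-1}\frac1{u+a-X}\prod_{0\leq b<a}h(u+b)
\prod_{a<b<p}(u+b),\]
and let $\theta$ be its coefficient of $u^{-p}$. Since
$\Tr\big((u+a-X)^{-1}\big)=(u+a)-h(u+a)$, the sum $\Tr\Theta(u)$ telescopes to
$0$. This proves (i).

A partition with empty core has equally many $i$-nodes for each $i$, so $h(u)$
acts as $u$ on its Specht module. Using $\sum_a(u+a)^{-1}=-(u^p-u)^{-1}$, we find
that $\Theta(u)$ acts as
\[(u^p-u)\sum_{a=0}^{p-1}\frac1{(u+a)(u+a-X)}=\frac{1-X^{p-1}}{u^p-u-X^p+X}.\]
This proves (ii).

Say that an element has size at most $l$ if each permutation in it moves at most
$l$ of the points $1,\ldots,n-1$. Size is subadditive on products. The
coefficient of $u^{-1-l}$ in $(u+a-X)^{-1}$ has size at most $l$. So do the
coefficients of $u^{1-l}$ in $h(u+b)$ and $u+b$. Hence the coefficient of
$u^{p-2-l}$ in $\Theta(u)$ has size at most $l$. Taking $l=2p-2$ gives (iii).
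\end{proof}

\begin{prop}\label{upper}
If $\mu$ is $p\times p$ and has fewer than $p$ removable nodes, then
$V^\sharp_{E_w}(S^\mu)\subseteq V(f_w)$.
\end{prop}
\begin{proof}
Write $E=E_w$. Let $f_w(\alpha)\neq0$ and $y=\sum\alpha_i(g_i-1)$. We must show
that $y$ acts freely on $S^\mu$. At most one $\alpha_i$ is zero.

Suppose first that one is, say $\alpha_w=0$. Removing a node from $\mu$ gives
weight $w-2$ \cite[Theorem 1.3]{He}. So $S^\mu{\downarrow_{\sym_{n-1}}}$ is
relatively $\sym_{p(w-2)}$-projective. Each conjugate of this subgroup meets
$E_{w-1}$ in a group generated by at most $w-2$ of the $g_i$. By Mackey's formula,
$y$ acts freely.

Now let all $\alpha_i\neq0$, so that $\sum\alpha_i^{1-p}\neq0$. Put
\[\Xi=\sum_{i=1}^w\alpha_i^{1-p}\,\theta_{ip}\,g_i.\]
The element $\theta_{ip}$ commutes with $g_l$ for $l\neq i$. If $C_i$ is
conjugation by $g_i$, then $[g_i,\xi]=(C_i-1)(\xi)\,g_i$ and
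$(C_i-1)^{p-1}=1+C_i+\cdots+C_i^{p-1}$. Therefore
\begin{equation}\label{ad}
(\ad y)^{p-1}\,\Xi=\sum_{i=1}^w(C_i-1)^{p-1}(\theta_{ip})=\Tr\theta=0.
\end{equation}

We claim that $\ad y$ acts freely on $k[E\sigma E]$ if $\sigma\notin E$ moves
fewer than $2p$ points. This is the permutation module for $E\times E$ on the
cosets of
\[Q=\{(g,\sigma^{-1}g\sigma):g\in E\cap\sigma E\sigma^{-1}\},\]
and $\ad y$ corresponds to the point $(\alpha,\alpha)$. Suppose that this point
lies in $k\otimes Q$. Then each $g_i$ occurs with non-zero exponent in some
element of $E\cap\sigma E\sigma^{-1}$. The group $\sigma E\sigma^{-1}$ contains
every cycle of each of its elements, so it contains every $g_i$. Thus $\sigma$
normalizes $E$ and fixes $\alpha$.

Since $\sigma$ moves fewer than $2p$ points, it stabilizes each orbit of $E$. So
it acts diagonally on $k^w$. As it fixes $\alpha$, it centralizes $E$, and hence
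lies in $E$. This proves the claim.

By the claim, \eqref{ad} and Lemma \ref{theta}(iii), we have $\Xi=\beta+[y,F]$
with $\beta\in kE$ and $F\in k\sym_n$. On the trivial module $X=-1$, so $\theta$
and $\Xi$ act as zero. Hence $\beta$ lies in the radical of $kE$.

The removable nodes of $\mu$ are $0$-nodes, so $X$ kills each factor of the
branching filtration of $S^\mu$. There are fewer than $p$ factors. So $X^{p-1}=0$
and $\theta=1$ on $S^\mu$. On this module we obtain
\[[y,F]=\sum_i\alpha_i^{1-p}g_i-\beta,\]
and the right side is a unit of $kE$. Thus $[y,F']=1$ for some operator $F'$ on
$S^\mu$.

Let $e$ be a projection onto a Jordan block of $y$ which commutes with $y$. Then
$e=[y,eF']$ has trace zero, so the block has size $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm p parts}}

\begin{proof}[Proof of Theorem \ref{thm p parts}(i)]
If $\widetilde\mu\neq\varnothing$, the $p$ residues of $\mu$ are not distinct, so
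Proposition \ref{missing} applies. If $\widetilde\mu=\varnothing$, use
Propositions \ref{nontorsion} and \ref{bridge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm p parts}(ii)]
Here $w=pm$ and $Y_\mu=D^{pm}$. The partition $((pm-1)^p)$ has empty core and
weight $w-1$. By Lemma \ref{det}(ii) and Proposition \ref{nontorsion}, the module
$\HH_{w,0}(D^{pm})$ is finitely generated and not torsion over
$k[z_1,\ldots,z_{w-1}]$. So its support in $k^w$ has dimension $w-1$.

By symmetry, the module is finitely generated over any $w-1$ of the variables.
Hence its support contains no coordinate hyperplane, and it still has dimension
$w-1$ after the $z_i$ are inverted. Proposition \ref{bridge} gives
$\dim V^\sharp_{E_w}(S^\mu)\geq w-1$.

No $x_i$ divides $f_w$. On $(k^\times)^w$, inverting the coordinates turns
$f_w=0$ into $\sum x_i^{p-1}=0$. This is a hyperplane if $p=2$. If $p$ is odd,
then $w\geq3$ and it is the cone over a smooth projective hypersurface of
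positive dimension. So $V(f_w)$ is irreducible of dimension $w-1$, and equality
holds in Proposition \ref{upper}. For odd $p$, the complexity is less than $w$ by
\cite[Corollary 1.4]{He}, so it is $w-1$.
\end{proof}

\section{The Complexity of $S^\mu$ where $\mu$ is Arbitrary}\label{general}

Let $\mathcal F$ be the $\mathbb Q(q)$-space with orthonormal basis the
partitions. We use the following facts from \cite{KMS,LLT,LT}. There are
operators $B_r$ $(r\neq0)$ on $\mathcal F$, with Laurent polynomial entries, such
that $B_{-r}$ is adjoint to $B_r$ and
\[[B_r,B_{-r}]=\gamma_r:=r\,\frac{1-q^{-2pr}}{1-q^{-2r}}\qquad(r>0).\]
All other pairs commute. The operator $B_r$ preserves $p$-cores and lowers the
weight by $r$. The operator $B_1$ removes one rim $p$-hook in all possible ways,
with coefficient $(-q)^{-l}$ for leg length $l$.

The space $\mathcal F_0=\bigcap_{r>0}\ker B_r$ is the basic module for
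$U_q(\widehat{\mathfrak{sl}}_p)$. Its canonical basis consists of vectors
$\sum_\lambda d_{\lambda\nu}(q)\lambda$, for $\nu$ $p$-regular, with
$d_{\lambda\nu}(q)\in\delta_{\lambda\nu}+q\mathbb Z[q]$.

Let $\zeta$ be a primitive $p$th root of unity in characteristic $0$. The Hecke
algebra of $\sym_n$ at $\zeta$ and its Specht modules are graded. The graded
decomposition matrix is $\mathbf D=(d_{\lambda\nu}(q))$, and the graded Cartan
matrix is $\mathbf C=\mathbf D^{\mathrm t}\mathbf D$ \cite{BK,HM}. The usual
conventions for Specht modules differ by duality and conjugation, and these do
not change the complexity.

\begin{proof}[Proof of Theorem \ref{thm general}]
Let $c\leq w$ be the complexity of $S^\mu$. The Hecke algebra over
$\mathbb Z_p[\zeta]$ reduces to $\mathbb F_p\sym_n$. A minimal projective
resolution of $S^\mu$ lifts to a projective resolution of the Specht lattice. So
the Specht module for the Hecke algebra in characteristic $0$ has complexity at
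most $c$.

Since $\mathbf C\equiv1$ modulo $q\mathbb Z[q]$, the basic algebra is
non-negatively graded and semisimple in degree $0$. The $i$th term of the minimal
graded resolution of the Specht module is therefore generated in degrees at least
$i$. Let $\mathbf b(q)$ be the alternating sum of the vectors of graded
multiplicities of the projectives in these terms. Then
$\mathbf C\mathbf b=\mathbf D^{\mathrm t}\mu$, where $\mu$ denotes a basis vector
of $\mathcal F$. The entries of $\mathbf b(q)$ are $O((1-|q|)^{-c})$ for $|q|<1$.

Let $\Pi=\mathbf D(\mathbf D^{\mathrm t}\mathbf D)^{-1}\mathbf D^{\mathrm t}$ be
the orthogonal projection onto $\mathcal F_0$. It follows that the rational
function $\langle\mu,\Pi\mu\rangle=\langle\mu,\mathbf D\mathbf b\rangle$ has poles
of order at most $c$ on the unit circle. On the other hand,
\[\Pi=\prod_{r>0}\ \sum_{j_r\geq0}\frac{(-1)^{j_r}}{j_r!\,\gamma_r^{j_r}}\,
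B_{-r}^{j_r}B_r^{j_r},\]
since the right side fixes $\mathcal F_0$ and kills the image of every $B_{-r}$.

Only terms with $\sum rj_r\leq w$ act non-trivially on $\mu$, and each $\gamma_r$
has simple zeros. So the only term of $\langle\mu,\Pi\mu\rangle$ which can have a
pole of order $w$ at $q=-\zeta^{-1}$ is the one with $j_1=w$. It equals
\[\frac{(-1)^w}{w!\,\gamma_1^w}\Big(\sum_{T\in\mathcal T(\mu)}(-q)^{-\ell(T)}\Big)^2.\]
As $p$ is odd, $\gamma_1$ vanishes at $q=-\zeta^{-1}$. The hypothesis says that
$\sum_T\zeta^{\ell(T)}\neq0$. So the pole has order $w$, and $c=w$.
\end{proof}

\begin{eg}
Let $p=3$. By Theorem \ref{thm p parts}, the modules $S^{(6,3,3)}$ and
$S^{(6,6,3)}$ have complexities $4$ and $5$, equal to their weights. The module
$S^{(6^3)}$ has weight $6$, rank variety $V(f_6)$ and complexity $5$.

The partition $(4^4)$ has weight $5$ and is covered by neither Theorem
\ref{thm p parts} nor Theorem \ref{thm empty}. Here $\ell(T)$ takes the values
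$2,4,6,8$ with multiplicities $4,11,11,4$. The three classes modulo $3$ occur
$11$, $11$ and $8$ times, so $S^{(4^4)}$ has complexity $5$ by Theorem
\ref{thm general}.
\end{eg}

\end{document}
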